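\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of the continuity of the Monge-Amp\`ere operator on quaternionic manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\ca{{\cal A}}
\def\ce{{\cal E}}
\def\ch{{\cal H}}
\def\co{{\cal O}}
\def\cv{{\cal V}}
\def\qed{ Q.E.D. }
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{abstract}
Alesker proved a version of the theorems of Aleksandrov and
Chern-Levine-Nirenberg on an arbitrary quaternionic manifold of
dimension greater than 4. A short proof of his theorem is given. The
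Baston operator is written as two exterior differentials separated by
the truncation of a Laurent polynomial, and integration by parts then
follows from the Leibniz rule. No derived categories, products of
spectral sequences, or curvature identities are needed. The
convergence is deduced from a Lipschitz estimate.
\end{abstract}

\tableofcontents \setcounter{section}{-1}

\section{Introduction.}\label{S:intro}
The Monge-Amp\`ere operator is weakly continuous under uniform
convergence of convex functions, by Aleksandrov \cite{aleksandrov},
and of complex plurisubharmonic functions, by Chern, Levine, and
Nirenberg \cite{cln}. Quaternionic versions were found by Alesker
\cite{alesker-03} on $\HH^n$, and by Alesker and Verbitsky
\cite{alesker-verbitsky} on hypercomplex manifolds.

Alesker \cite{alesker} then treated all quaternionic manifolds
$M^{4n}$, $n>1$. Here functions are replaced by sections of a real
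line bundle, and the Hessian by an operator $\Delta$ which Baston
\cite{baston} constructed by the Penrose transform. The main theorem
of \cite{alesker} says that the products
$$\Delta h_1\wedge\dots\wedge\Delta h_k,\qquad 1\leq k\leq n,$$
extend as positive measures to local uniform limits of smooth strictly
plurisubharmonic sections, and that the extension is weakly
continuous. The purpose of this note is to prove it more simply. The
complete statements are Theorems \ref{T:main} and \ref{T:limits}
below; they are Theorems 6.7 and 6.9 of \cite{alesker}.

\hfill

The difficulty lies in integration by parts, which requires the
identity
\begin{equation}\label{E:intro}
\Delta(\alpha\wedge\Delta\beta)=\Delta\alpha\wedge\Delta\beta .
\end{equation}
In \cite{alesker} it is derived from the multiplicative structure of
spectral sequences in the filtered derived category. On $\HH^n$, Wan
and Wang \cite{wan-wang} proved it by factoring $\Delta$ into two
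anticommuting differentials with constant coefficients. In the curved
case Wang \cite{wang} constructed Baston's complexes from a volume
preserving connection. This offers another route to (\ref{E:intro}),
but it rests on a decomposition of the curvature tensor and on
computations with it.

Let us describe the present argument. If $s,t$ are homogeneous
coordinates on the twistor lines, then up to a constant the definition
of $\Delta$ reads
$$\Delta h=d\Big(\Big(d\,\frac{h}{st}\Big)_+\Big),$$
where $d$ is a relative de Rham differential and $(\cdot)_+$ discards
the negative powers of $t$. Thus $\Delta h$ is closed and does not
depend on $s,t$. Multiplication by such a form commutes with each of
the operations in the formula, and this gives (\ref{E:intro}). After
that, a telescoping sum shows that the products form a Cauchy
sequence. This replaces the compactness argument, the inductive
identification of the limit, and the Banach-Steinhaus theorem used in
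\cite{alesker}.

\begin{remark}
The identity (\ref{E:intro}), and its use to bound the mass, are due
to Alesker; our computation is an explicit form of it on \v Cech
cocycles. The use of closed forms follows the flat case in
\cite{wan-wang}. Splitting a Laurent series is a standard device of
twistor theory, see e.g. \cite{ward}. The telescoping sum is classical
in the complex case, see \cite{bedford-taylor} and \cite{demailly},
Ch. III, \S 3. We quote without proof only the twistor construction
and the linear algebra of positive cones, both of which are needed to
state the theorem.
\end{remark}

Section \ref{S:background} recalls the definition of $\Delta$. Theorem
\ref{T:main} is proved in Sections \ref{S:mult} and \ref{S:psh}.
Section \ref{S:limits} treats sequences of non-smooth sections. There
we also check that the class of sections in question is closed under
uniform limits, a point left to the reader in \cite{alesker}.

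\section{The twistor space and the Baston operator.}\label{S:background}
This section contains nothing new; see \cite{salamon}, \cite{baston},
and the account in \cite{alesker}, Sections 1--3, whose notation we
keep.

Let $M^{4n}$, $n>1$, be a quaternionic manifold, i.e. a manifold with
a $GL_n(\HH)\cdot GL_1(\HH)$-structure admitting a torsion free
connection. It is real analytic, and locally
$TM\otimes\CC=\ce_0\otimes_\CC\ch_0$, where $\ce_0,\ch_0$ are
quaternionic bundles of complex ranks $2n$ and $2$. They extend to
holomorphic bundles $\ce,\ch$ on a small complexification $X$ of $M$.
Put
$$\cv:=\ce^*\otimes\det\ch^*,\qquad \cv_0:=\cv|_M,$$
so that $\wedge^p\cv$ is the bundle $\wedge^p\ce^*[-p]$ of
\cite{alesker}. The bundles $\det\ch_0^*$ and $\wedge^{2k}\cv_0$ are
defined globally and have real structures. Their real parts are marked
by the subscript $\RR$; the line bundle $(\det\ch_0^*)_\RR$ is
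oriented.

The twistor space $Z$ comes with holomorphic submersions
$$Z\overset{\eta}{\longleftarrow}F:=\PP(\ch^*)
\overset{\tau}{\longrightarrow}X,$$
and the dual Hopf bundle $\co(1)$ on $F$ is the pull-back of a
holomorphic line bundle on $Z$. At a point $l\subset\ch^*_x$ of $F$,
the map $\tau$ identifies the tangent space to the fiber of $\eta$
with $\ce_x\otimes l^\perp$. Hence the bundles of relative forms are
\begin{equation}\label{E:forms}
\Omega^p_{F/Z}=\tau^*(\wedge^p\cv)\otimes\co(p),
\end{equation}
compatibly with the wedge product. Since $\co(m)$ comes from $Z$, the
de Rham differential $d$ along the fibers of $\eta$ acts on
$\Omega^\bullet_{F/Z}\otimes\co(m)$ for every integer $m$. For forms
with arbitrary twists it satisfies
$$d^2=0,\qquad d(a\wedge b)=da\wedge b+(-1)^{\deg a}a\wedge db.$$

In the spectral sequence with
$E_1^{p,q}=R^q\tau_*(\Omega^p_{F/Z}\otimes\co(-2))$ one has
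$E_1^{0,1}=\det\ch^*$, $E_1^{1,q}=0$, and $E_1^{2,0}=\wedge^2\cv$. The
{\itshape Baston operator}
$$\Delta\colon\det\ch^*\longrightarrow\wedge^2\cv$$
is a constant multiple of its second differential. In terms of \v Cech
cochains this differential is given by the usual rule
(\cite{bott-tu}, \S 14):
\begin{quote}
$(*)$ represent the class by a 1-cocycle, apply $d$, write the result
as the coboundary of a 0-cochain, and apply $d$ to this 0-cochain.
\end{quote}
On $M$ one gets a second order differential operator from
$(\det\ch_0^*)_\RR$ to $(\wedge^2\cv_0)_\RR$. The constant is
normalized so that on $\HH^n$ it is the quaternionic Hessian.

\section{Integration by parts.}\label{S:mult}
Near a point of $M$ choose real analytic coordinates and real analytic
$\HH$-frames of $\ce_0$ and $\ch_0$. Let $s$ be the frame of $\ch_0$,
and put $t=\pm Js$, with the sign making $(s\wedge t)^{-1}$ a positive
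frame of $(\det\ch_0^*)_\RR$. Extend these data holomorphically to a
polydisc $U\subset X$, and put $U_0:=U\cap M$. Sections of $\det\ch^*$
now become functions, and $s,t$ are homogeneous coordinates on the
fibers of $\tau^{-1}(U)=U\times\CC\PP^1$. This space is covered by the
two Stein sets $F_s=\{s\ne0\}$ and $F_t=\{t\ne0\}$.

Let $\ca^p$ be the space of holomorphic sections of $\wedge^p\cv$ over
$U$. By (\ref{E:forms}), a Laurent polynomial
$$a=\sum_{i+j=r}a_{ij}s^it^j,\qquad a_{ij}\in\ca^p,$$
is a section of $\Omega^p_{F/Z}\otimes\co(r-p)$ over $F_s\cap F_t$. We
call $r$ its {\itshape weight}; thus $d$ raises both $p$ and $r$ by
one. The sections of weight $r\geq0$ which are holomorphic on all of
$\tau^{-1}(U)$ are the homogeneous polynomials of degree $r$. In
particular $ds$ and $dt$ are quadratic polynomials, and
$$d\omega=s\,D_0\omega+t\,D_1\omega\qquad\mbox{for }\omega\in\ca^p,$$
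where $D_0,D_1\colon\ca^p\to\ca^{p+1}$ are first order differential
operators. By the Leibniz rule, $d$ therefore preserves Laurent
polynomials and acts on their coefficients by first order differential
operators.

If $a$ has weight $-1$, exactly one of the exponents $i,j$ is negative
in each term. Write $a=a_++a_-$, where $a_+$ collects the terms with
$j\geq0$. Then $a_+$ is holomorphic on $F_s$, and $a_-$ on $F_t$. For
a constant $c\neq0$ and $\omega\in\ca^p$ define
\begin{equation}\label{E:L}
L\omega:=c\;d\Big(\Big(d\,\frac{\omega}{st}\Big)_+\Big).
\end{equation}
Here $a=d(\omega/st)$ is closed and has weight $-1$. So $da_+=-da_-$
has weight $0$ and is holomorphic on both charts, i.e. it belongs to
$\ca^{p+2}$. Thus $L\colon\ca^p\to\ca^{p+2}$ is a differential
operator of order at most two with holomorphic coefficients.

The cocycle $1/st$ is the standard generator of
$H^1(\CC\PP^1,\co(-2))$. Hence for $p=0$ formula (\ref{E:L}) is the
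rule $(*)$ for the covering $\{F_s,F_t\}$. We fix $c$ so that
$L=\Delta$ on $\ca^0$.

\begin{lemma}\label{L:key}
If $\omega\in\ca^p$, $T\in\ca^q$, and $dT=0$, then
$L(\omega\wedge T)=L\omega\wedge T$.
\end{lemma}
{\bf Proof.} Put $a=d(\omega/st)$. Since $T$ is closed and does not
depend on $s,t$,
$$d\Big(\frac{\omega\wedge T}{st}\Big)=a\wedge T,\qquad
(a\wedge T)_+=a_+\wedge T,\qquad d(a_+\wedge T)=da_+\wedge T.$$
\qed

\hfill

Restrict $L$ to $U_0$, and let $L^*$ be its formal transpose with
respect to the Lebesgue measure. In our trivializations, a {\itshape
test section} on $U_0$ is a compactly supported function with values
in the dual of the fiber of $\wedge^{2k}\cv_0$. Below $\prod$ denotes
the wedge product of 2-forms, which is commutative; the empty product
is $1$.

\begin{proposition}\label{P:parts}
Let $W\subset U_0$ be open. For all $h_1,\dots,h_k\in C^2(W)$ and
every smooth test section $\phi$ on $W$,
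\begin{equation}\label{E:parts}
\int\Big\langle\phi,\prod_{i=1}^k\Delta h_i\Big\rangle=
\int h_1\Big\langle L^*\phi,\prod_{i=2}^k\Delta h_i\Big\rangle .
\end{equation}
\end{proposition}
{\bf Proof.} Suppose first that the $h_i$ are polynomials in the
coordinates. Each $\Delta h_i$ is closed by (\ref{E:L}) and $d^2=0$.
Hence so is $T=\prod_{i\geq2}\Delta h_i$, and Lemma \ref{L:key} gives
$\Delta h_1\wedge T=L(h_1T)$. This implies (\ref{E:parts}). Both sides
of (\ref{E:parts}) are continuous under $C^2$-convergence of the $h_i$
near $\supp\phi$, so the general case follows by polynomial
approximation. \qed

\section{Pluripotential theory.}\label{S:psh}
The fibers of $(\wedge^{2k}\cv_0)_\RR$ contain the convex cones
$C^k\subset K^k$ of strongly and weakly positive elements, which are
constant in our frames. We use the following linear algebra
(\cite{alesker-05}, Section 2.2): $K^k$ is closed and contains no
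line, $C^k\wedge C^l\subset C^{k+l}$, and $C^1=K^1$ is the cone of
non-negative quaternionic Hermitian forms. In particular a product of
$k$ elements of $K^1$ lies in $K^k$.

A test section is {\itshape strongly positive} if its values are
non-negative on $K^k$. A generalized section of
$(\wedge^{2k}\cv_0)_\RR$ is {\itshape positive} if it is non-negative
on all smooth strongly positive test sections. For a continuous
section this means that its values lie in $K^k$. Weak convergence of
measures will mean convergence on all {\itshape continuous} test
sections.

\begin{definition}[\cite{alesker}]
A continuous section $h$ of $(\det\ch_0^*)_\RR$ is {\itshape
plurisubharmonic} if $\Delta h$ is positive. A $C^2$-section is
{\itshape strictly plurisubharmonic} if $\Delta h$ takes values in the
interior of $K^1$. The class $P''(M)$ consists of the continuous
plurisubharmonic sections which, near each point, are uniform limits
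of strictly plurisubharmonic $C^2$-sections.
\end{definition}

For an open set $W\subset U_0$ let $P(W)$ be the set of
plurisubharmonic $C^2$-sections over $W$, and let $\overline P(W)$ be
its closure under locally uniform convergence. Write
$\|h\|_A=\sup_A|h|$.

\begin{proposition}\label{P:estimates}
Let $1\leq k\leq n$, and let $A,B\subset W$ be compact, with $A$ in
the interior of $B$. There is a constant $C$ such that for all
$h_i\in P(W)$
\begin{equation}\label{E:mass}
\int_A\Big|\prod_{i=1}^k\Delta h_i\Big|\leq C\prod_{i=1}^k\|h_i\|_B .
\end{equation}
For every smooth test section $\phi$ supported in $A$ there is a
constant $C_\phi$ such that, for all $g_i,h_i\in P(W)$ with
$\|g_i\|_B,\|h_i\|_B\leq R$,
\begin{equation}\label{E:lip}
\Big|\int\Big\langle\phi,\prod_{i=1}^k\Delta g_i-\prod_{i=1}^k\Delta
h_i\Big\rangle\Big|\leq C_\phi R^{k-1}\sum_{i=1}^k\|g_i-h_i\|_A .
\end{equation}
\end{proposition}
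{\bf Proof.} Since $K^k$ is closed and contains no line, there is a
linear functional $\lambda$ with $\lambda\geq|\cdot|$ on $K^k$. Take a
smooth function $\chi\geq0$, equal to $1$ on $A$ and supported in the
interior of $B$. By (\ref{E:parts}),
$$\int_A\Big|\prod_{i=1}^k\Delta h_i\Big|\leq
\int\Big\langle\chi\lambda,\prod_{i=1}^k\Delta h_i\Big\rangle\leq
\|L^*(\chi\lambda)\|_B\,\|h_1\|_B
\int_{\supp\chi}\Big|\prod_{i=2}^k\Delta h_i\Big| .$$
This proves (\ref{E:mass}) by induction, the case $k=0$ being trivial.
Next,
$$\prod_i\Delta g_i-\prod_i\Delta h_i=\sum_i\Delta(g_i-h_i)\wedge T_i,
\qquad T_i=\prod_{j<i}\Delta g_j\wedge\prod_{j>i}\Delta h_j .$$
By (\ref{E:parts}), the left side of (\ref{E:lip}) is at most
$\|L^*\phi\|_A\sum_i\|g_i-h_i\|_A\int_A|T_i|$. It remains to apply
(\ref{E:mass}) to each $T_i$. \qed

\begin{theorem}[Alesker]\label{T:main}
Let $M^{4n}$, $n>1$, be a quaternionic manifold, let $1\leq k\leq n$,
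and let $h_1,\dots,h_k\in P''(M)$. There is a unique measure
$\prod_i\Delta h_i$ on $M$ with values in $(\wedge^{2k}\cv_0)_\RR$
having the following property: if plurisubharmonic $C^2$-sections
$h_i^N$ converge to $h_i$ locally uniformly on an open subset of $M$,
then
$$\prod_{i=1}^k\Delta h_i^N\longrightarrow\prod_{i=1}^k\Delta h_i$$
weakly on that subset. This measure is positive. If the $h_i$ are
$C^2$-smooth, it is the pointwise product.
\end{theorem}
{\bf Proof.} Let $W\subset U_0$ be open and let
$h_i\in\overline P(W)$. Choose $h_i^N\in P(W)$ converging to $h_i$. By
(\ref{E:lip}), for smooth $\phi$ the numbers
$\int\langle\phi,\prod_i\Delta h_i^N\rangle$ form a Cauchy sequence,
and their limit depends only on $\phi$ and the $h_i$. This defines a
positive generalized section $\prod_i\Delta h_i$, which is a measure
by (\ref{E:mass}). Constant sequences show that it is the pointwise
product when $h_i\in P(W)$.

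Both (\ref{E:mass}) and (\ref{E:lip}) pass to the limit, so they hold
on $\overline P(W)$. Consequently
\begin{equation}\label{E:cont}
h_i^N\to h_i\mbox{ in }\overline P(W)\quad\Longrightarrow\quad
\prod_i\Delta h_i^N\to\prod_i\Delta h_i\mbox{ weakly on }W.
\end{equation}
Indeed, (\ref{E:lip}) gives convergence on smooth test sections. The
masses are locally bounded by (\ref{E:mass}), and a continuous test
section is a uniform limit of smooth ones supported in a fixed compact
set.

If $h_i\in P''(M)$, then $M$ is covered by sets $W$ as above with all
$h_i\in\overline P(W)$. The local measures agree on overlaps, because
pointwise products are intrinsic and the limits do not depend on the
approximating sequences. So they define a measure on $M$. It has the
required property by (\ref{E:cont}) and a partition of unity. It is
unique because approximating sequences exist near every point. \qed

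\section{Limits of non-smooth sections.}\label{S:limits}
For a sequence in $P''(M)$, the neighborhoods on which its members can
be approximated might shrink to a point. The next lemma removes this
obstacle to applying (\ref{E:cont}). The proof is Richberg's gluing
\cite{richberg}, in the form given in \cite{demailly}, Ch. I, \S 5.E.

We need the symbol $\sigma$ of $\Delta$, viewed as a symmetric
bilinear map on covectors. The form $(d(h/st))_+$ equals $D_1h/s$ up
to terms of order zero in $h$. So (\ref{E:L}) gives
$\sigma(\xi,\xi)=c\,\xi_0\wedge\xi_1$, where $\xi_0,\xi_1$ are the
symbols of $D_0,D_1$ on functions. This expression involves only the
linear algebra of one tangent space, and hence is the same as on
$\HH^n$. Thus $\sigma(\xi,\xi)$ is a positive multiple of the
Hermitian form obtained by averaging $\xi^2$ over the unit
quaternions. In particular $\sigma(\xi,\xi)\in K^1$, and the function
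$\psi=|x-x_0|^2$ is strictly plurisubharmonic near any $x_0\in U_0$.

\begin{lemma}\label{L:glue}
Let $W$ be a ball with compact closure in $U_0$, such that $\psi$ is
strictly plurisubharmonic near $\overline W$. Then every $g\in P''(M)$
is a uniform limit on $W$ of strictly plurisubharmonic $C^2$-sections.
\end{lemma}
{\bf Proof.} Cover $\overline W$ by open sets
$W_1,\dots,W_r\subset U_0$ on each of which $g$ is such a limit. Fix
$\chi_j\in C_c^\infty(W_j)$ with $0\leq\chi_j\leq1$ and
$\max_j\chi_j=1$ on $\overline W$. Given $\delta>0$, choose
$g_j\in P(W_j)$ with $|g_j-g|\leq\delta$, put $g_j=g$ outside $W_j$,
and set $u_j=g_j+5\delta\chi_j$. For a smooth probability density
$\theta$ supported in $[-1,1]^r$ let
$$m(u)=\int\max_j(u_j+\delta y_j)\,\theta(y)\,dy,\qquad
G=m(u_1,\dots,u_r).$$
The function $m$ on $\RR^r$ is smooth and convex. Its partial
derivatives $m_j$ are non-negative and have sum $1$.

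On $W$ we have $|u_j-g|\leq6\delta$ and $|G-g|\leq7\delta$. Moreover
$\max_lu_l\geq g+4\delta$, while $u_j\leq g+\delta$ off $\supp\chi_j$.
So off $\supp\chi_j$ the index $j$ can be omitted from the maximum
under the integral. Hence $G\in C^2(W)$, and the chain rule, with
these indices omitted, gives
$$\Delta G=\sum_jm_j\Delta g_j+\sum_{j,l}m_{jl}\,\sigma(u_j',u_l')
+5\delta\sum_jm_j\Delta\chi_j+\Big(G-\sum_jm_ju_j\Big)\Delta1,$$
where $u_j'$ is the ordinary differential of $u_j$. The first two sums
lie in $K^1$, the second because the matrix $(m_{jl})$ is non-negative
definite. The other two terms are $O(\delta)$ uniformly on $W$.
Therefore $G+C\delta\psi$ is strictly plurisubharmonic for some $C$
independent of $\delta$, and it tends to $g$ uniformly as
$\delta\to0$. \qed

\begin{theorem}[Alesker]\label{T:limits}
Let $1\leq k\leq n$, and let $h_i^N\in P''(M)$ converge locally
uniformly to $h_i$ for $i=1,\dots,k$. Then $h_i\in P''(M)$, and
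$\prod_i\Delta h_i^N\to\prod_i\Delta h_i$ weakly.
\end{theorem}
{\bf Proof.} The $h_i$ are plurisubharmonic, since
$\Delta h_i^N\to\Delta h_i$ as generalized sections. Every point lies
in a ball $W$ as in Lemma \ref{L:glue}. On $W$ each $h_i^N$ is a
uniform limit of strictly plurisubharmonic $C^2$-sections, and hence
so is $h_i$. Thus $h_i\in P''(M)$, and the convergence follows from
(\ref{E:cont}) and a partition of unity. \qed

\end{document}
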